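# The optimal energy cost of entanglement extraction from the free fermion vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much energy must two parties leave in a quantum field if they take $m$ EPR pairs from its vacuum? A physical argument of Bény, Chubb, Farrelly and Osborne suggests $2^{6m/c}$ in one spatial dimension and $m^{d/(d-1)}$ in dimension $d\ge2$. Here we prove matching upper and lower bounds for free lattice fermions, over all LOCC protocols, and find that both laws change. In one dimension, perfect EPR pairs cost $2^{\kappa m+o(m)}$, where $\kappa=12/c$ for $c\le12$ and $\kappa=1-\sqrt{1-12/c}$ for $c\geq12$. The exponent $6/c$ applies once a fixed error is allowed. In higher dimensions, for a system of size $L$ and lattice spacing $a$, the cost is of order $m^2/[L\ln(L/a)]$ for $d=2$ and $m^2a^{d-2}/L^{d-1}$ for $d\ge3$. It therefore vanishes in the continuum limit.

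## Introduction

The vacuum of a quantum field holds unlimited entanglement, but removing some of it excites the field. Bény, Chubb, Farrelly and Osborne [1] asked for the least energy cost of extracting $m$ EPR pairs by local operations and classical communication (LOCC). They estimated it by choosing a lattice on which the vacuum holds just $m$ ebits, and finding the cost of removing all of them. If the entropy in one dimension is $(c/6)\ln(L/a)$, this gives $2^{6m/c}$. For $d\ge2$ the area law gives $m^{d/(d-1)}$. They also noted that sometimes only half of the entropy can be distilled from one copy [2].

Several later works address related questions. Hackl and Jonsson [3] found the least energy needed to swap one pair of partner modes out of a quadratic system, in the framework of [4]. They do not optimise over general LOCC or determine the growth with $m$. Quantum fields and critical fermions are also embezzling states [5,6], so extraction can change them arbitrarily little in norm. This does not control the energy, which is unbounded. In [7], the circuit complexity of embezzling is bounded from below. To our knowledge, neither law of [1] has been proved or disproved for the optimal protocol.

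In this article we solve the problem for massless free fermions in every dimension. First we fix the setting. Then we state the results in one dimension and in higher dimensions, and explain where they come from. We end with the entanglement temperature and an outlook. The proofs are in the appendices.

## Preliminaries

We use staggered fermions, as in the appendix of [1], on a torus of side $L=Na$, with $N$ a multiple of four. The one-particle Hamiltonians are

$$h^{(1)}=\frac{i(T-T^\dagger)}{2a},\qquad h^{(d)}=h^{(1)}\otimes1+(-1)^{x_1}\otimes h^{(d-1)}.$$

Here $T$ is the shift with antiperiodic boundary conditions, $T^N=-1$. We take $f$ identical flavours. The many-body Hamiltonian $H$ has a unique ground state $\Omega$, whose energy we set to zero.

Alice holds the sites with $0\le x_1<N/2$, and Bob holds the rest. For $d=1$ there are two cuts, and the entanglement entropy grows as $(c/6)\ln(L/a)$ with

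$$c=2f.$$

We write Fock space as $\mathcal H_A\otimes\mathcal H_B$ by ordering Alice's modes first. Each party may perform any operation on their own factor and on finite ancillas. No superselection rule is imposed. As in [1], only the final mean energy of the physical system is charged.

Let $\Phi_m$ denote $m$ EPR pairs. We define $\Delta E_\epsilon(m)$ as the infimum of this energy over LOCC protocols whose output satisfies $\langle\Phi_m|\rho_{A'B'}|\Phi_m\rangle\ge1-\epsilon$. The cost defined in [1] is $\Delta E_0(m)$.

Write $\lambda(\psi)$ for the decreasing list of Schmidt probabilities of $\psi$. Nielsen's theorem [8] says that $\psi$ can be converted to $\psi'$ with certainty exactly when $\lambda(\psi)\prec\lambda(\psi')$. Any protocol can be refined, by measuring discarded systems, to give pure states $\Psi_i$ with probabilities $p_i$. These satisfy [9]

$$\lambda(\Omega)\prec\sum_ip_i\lambda(\Psi_i).\tag{1}$$

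For $\epsilon=0$, every outcome has the form $\Psi_i=\psi_i\otimes\Phi_m$.

## The energy cost in one dimension

**Result 1.** *Let $d=1$ and fix $\epsilon\in[0,1)$. Both the upper and the lower limit of $L\,\Delta E_\epsilon(m)$ as $a\to0$ equal $2^{\kappa m+o(m)}$ as $m\to\infty$. For perfect pairs, $\epsilon=0$,*

$$\kappa=\begin{cases}12/c,&c\le12,\\[2pt] 1-\sqrt{1-12/c},&c\ge12.\end{cases}$$

*For every $\epsilon\in(0,1)$, $\kappa=6/c$.*

So for the task defined in [1], the exponent is always strictly larger than $6/c$. It also changes form at six flavours.

The transition has a simple origin. Modes with energy below $\Lambda$ carry entropy $(c/6)\ln\Lambda L$, but their min-entropy is only $(c/12)\ln\Lambda L$. If Alice and Bob choose $\Lambda$ in advance and must never fail, they are limited by the min-entropy, which gives $12/c$. Alternatively, they can concentrate entanglement scale by scale and stop when they have enough. The chance that they must go beyond $\Lambda$ eventually falls as $\Lambda^{-c/12}$, while the cost grows as $\Lambda$. For $c>12$ the mean cost converges, and this strategy is cheaper.

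The lower bound rests on an inequality for all pure states $\psi$ of the field, Gaussian or not. Suppose $n>1$ and $(c/12)(1-n^{-2})<1$. Then for any $\eta>0$ the Rényi entanglement entropies obey

$$S_n(\psi)\ge S_n(\Omega)-\Big[\frac c{12}\Big(1+\frac1n\Big)+\eta\Big]\ln\big(1+L\langle\psi|H|\psi\rangle\big)-C,\tag{2}$$

with $C$ independent of $a$. Appendix B proves this. Appendix C gives the protocols.

## The energy cost in higher dimensions

**Result 2.** *Let $d\ge2$, and set $w=\ln(L/a)$ for $d=2$ and $w=(L/a)^{d-2}$ for $d\ge3$. There are constants $C_1,C_2>0$, depending only on $d$ and $f$, such that for each $m\ge1$ and all sufficiently small $a$,*

$$C_1\frac{m^2}{Lw}\le\Delta E_0(m)\le C_2\frac{m^2}{Lw}.$$

Thus any fixed number of perfect EPR pairs can be extracted with certainty, at a cost that tends to zero with $a$.

The reason is that a fine lattice allows Alice and Bob to take a little entanglement from each of many modes. The field splits into chains with masses $\mu$. Rotating one mode of a chain by a small angle $\theta_\mu$ releases entanglement of order $\theta_\mu$, at a cost of order $|\mu|\theta_\mu^2$. This quadratic behaviour near the ground state was observed in [1]. Minimising at fixed $\sum\theta_\mu\sim m$ gives $m^2/\sum|\mu|^{-1}$, and the sum is of order $Lw$. Appendix D shows that no protocol does better. Appendix E shows how to collect these small amounts into perfect pairs.

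## The entanglement temperature

The entanglement temperature of [1] is the cost per ebit, $T_{\rm ent}=\Delta E_0(m)/m$. In one dimension it is $2^{\kappa m+o(m)}/L$. For $d\ge2$ it is of order $m/(Lw)$, so it is zero in the continuum limit. A finite value in higher dimensions must therefore come from a cutoff or from a further restriction on the operations.

## Outlook

We found the optimal exponent in one dimension, and the optimal cost up to a constant factor in higher dimensions. Our proofs cover free fermions only. It would be interesting to know whether Result 1 holds for interacting conformal field theories. Also, our protocols use arbitrary local operations down to the lattice scale. Charging for the energy used at intermediate times, or for circuit complexity [7], defines a different problem.

## Appendix A: Entanglement in a band of energies

From now on $L=1$, so $a=1/N$ and $|h|\ge2$. Constants $C$ are independent of $N$, $m$ and the energy scales, but may depend on parameters already fixed. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $X\approx X'$ when $\|X-X'\|_1\le C$. These norms bound the $\ell^1$ and $\ell^2$ distances between ordered eigenvalues of Hermitian matrices, and between singular values in general [10]. A subspace and its projector share a symbol. Appendices A–C concern $d=1$.

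Let $P$ project onto Alice's sites and $F$ onto the filled modes. On the filled space define

$$Y=FPF,\qquad\Gamma=F^\perp PF,\qquad D=\Gamma^\dagger\Gamma=Y(1-Y).$$

An eigenvector of $Y$ with eigenvalue $\nu$ has the form $\sqrt\nu\,e_A+\sqrt{1-\nu}\,e_B$. So, up to local unitaries, any Slater determinant is a product of two-qubit *pairs* with Schmidt probabilities $(\nu,1-\nu)$ [11]. We label a pair by $\xi=|\ln[(1-\nu)/\nu]|$. Its singular value of $\Gamma$ and its min-entropy are

$$\sigma(\xi)=\frac1{2\cosh(\xi/2)},\qquad x(\xi)=\ln(1+e^{-\xi}).$$

Let $Q_\Lambda$ project onto $|h|\le\Lambda$, and put $Q(\Lambda,\Lambda')=Q_{\Lambda'}-Q_\Lambda$. We call $Q(\Lambda,e\Lambda)$ a *shell*.

Let $h_0=PhP+P^\perp hP^\perp$. Only two bonds are cut, so $h-h_0$ and $[h,P]$ have rank at most $4f$. For each smooth, compactly supported $g$, a standard argument gives

$$g(h/\Lambda)\approx g(h_0/\Lambda),\qquad\text{hence}\qquad[P,g(h/\Lambda)]\approx0,\tag{3}$$

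uniformly in $\Lambda$. Indeed, the unitaries $u=(h-i\Lambda)(h+i\Lambda)^{-1}$ and $u_0=(h_0-i\Lambda)(h_0+i\Lambda)^{-1}$ differ by rank at most $4f$. So $\|u^k-u_0^k\|_1\le8f|k|$, and $g(h/\Lambda)$ is a Fourier series in $u$ with rapidly decaying coefficients.

It follows that for every shell $S$,

$$\Gamma S\approx0,\qquad S\Gamma\approx0,\qquad[\Gamma,Q_\Lambda]\approx0.\tag{4}$$

For the first relation, take $g=1$ on $[-e,-1]$ and $g=0$ on $[0,\infty)$, so that $\Gamma S=F^\perp[P,g(h/\Lambda)]FS$. The second is similar. For the third, replace $Q_\Lambda$ by a smooth cutoff that differs from it only on one shell. Equations (3) and (4) use only the rank of the coupling.

**Lemma 1.** *Let $1\le\Lambda<\Lambda'\le3N$, $Q=Q(\Lambda,\Lambda')$ and $\delta=\ln(\Lambda'/\Lambda)$. For fixed $\xi>0$, the number of singular values of $Q\Gamma Q$ above $\sigma(\xi)$ is $c\xi\delta/\pi^2+o(\delta)$ as $\delta\to\infty$, uniformly in $N$ and $\Lambda$.*

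*Proof.* Take one flavour. Label the empty and filled modes by momenta $\pm2\pi(k+\frac12)/N$, with $0\le k<N/2$. After a choice of phases, summing a geometric series gives

$$\Gamma_{kl}=\frac{1}{N\sin[\pi(k+l+1)/N]}\quad\text{for }k+l\text{ even},$$

and zero otherwise. For $k,l<N/4$ the nonzero entries are $1/[\pi(k+l+1)]+O(1/N)$. The same holds for $k,l\ge N/4$ after reflecting the indices. The remaining entries are $O(1/N)$.

Now split the indices by parity. Up to a bounded error in Hilbert–Schmidt norm, $Q\Gamma Q$ consists of four copies of the kernel $1/[2\pi(y+y')]$, on an interval of logarithmic length $\delta+O(1)$. In the variable $r=\ln y$, this is convolution with $1/[4\pi\cosh(r/2)]$. Its Fourier transform is $\hat k(\omega)=1/(2\cosh\pi\omega)$.

The Kac–Murdock–Szegő theorem [12] says that convolution with an even integrable kernel, restricted to an interval of length $\delta$, has $(\delta/2\pi)|\{\hat k>\sigma\}|+o(\delta)$ eigenvalues above $\sigma>0$, provided $\{\hat k=\sigma\}$ has measure zero. This gives $\xi\delta/2\pi^2+o(\delta)$ for each of the $4f$ copies. A bounded Hilbert–Schmidt error moves only boundedly many singular values by more than any fixed amount. ∎

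## Appendix B: Entanglement of low energy states

For $-1<s\le1$, let $\|\psi\|_{(s)}$ be the $\ell^p$ norm of the Schmidt coefficients, where $p=2/(1-s)$. For a unit vector, $\|\psi\|_{(s)}^2=e^{-sS_n(\psi)}$ with $n=1/(1-s)$. This is a Schatten norm, and we will apply the triangle inequality to superpositions (see [13] for general bounds of this kind). We also use the following facts.

- Local contractions do not increase it, and $\|\psi\|_{(s)}\le\|\psi\|$ for $s\ge0$.
- Hölder's inequality reads $|\langle\phi|\psi\rangle|\le\|\phi\|_{(s)}\|\psi\|_{(-s)}$ for $|s|<1$.
- It is multiplicative under tensor products. It is also multiplicative under wedge products of states on disjoint sets of local modes, if one factor has definite particle number, because the reordering signs are then local unitaries.
- By (1), $\sum_ip_i\|\Psi_i\|_{(s)}^2$ is at least $\|\Omega\|_{(s)}^2$ for $s\geq0$, and at most $\|\Omega\|_{(s)}^2$ for $s\leq0$.

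Integrating $-\ln\|\text{pair}\|_{(s)}^2$ against the density in Lemma 1 gives

$$\gamma(s)=\frac c{\pi^2}\int_0^\infty\Big[\ln(1+e^{-\xi})-\frac1n\ln(1+e^{-n\xi})\Big]d\xi=\frac c{12}s(2-s).\tag{5}$$

Any one-particle projector $P'$ defines another bipartition of Fock space. We mark its norms with a prime.

**Lemma 2.** *If $P'\approx P$, then $C^{-1}\|\psi\|_{(s)}\le\|\psi\|'_{(s)}\le C\|\psi\|_{(s)}$ for all $\psi$, including states with ancillas.*

*Proof.* By Jordan's lemma, the one-particle space splits into lines and planes invariant under both projectors. On a plane they differ by a rotation through an angle $\theta$, which contributes $2\sin\theta$ to $\|P-P'\|_1$. The second-quantised generator of the rotation is $\theta$ times a sum of two product contractions. So the rotation changes the norm by at most a factor $e^{2\theta}$.

On a line where the projectors differ, one mode changes hands, and this contributes $1$ to $\|P-P'\|_1$. Splitting $\psi$ by the occupation of that mode shows that the norm changes by at most a factor $2$. The total factor is at most $e^{C\|P-P'\|_1}$. ∎

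Next we move the cut slightly, so that high and low energy modes decouple exactly.

**Lemma 3.** *For $1\le\Lambda\le3N$ and $Q=Q_\Lambda$, there are projectors $R\ge Q$ and $P'\approx P$ such that $R$ commutes with $F$ and $P'$. Moreover, $\Gamma'=F^\perp P'F$ satisfies $R\Gamma'R\approx Q\Gamma Q$.*

*Proof.* Let $J$ project onto $|h_0|\le2\Lambda$, and let $E_\pm$ project onto $\pm h>\Lambda$. Take spectral projectors of $h/\Lambda$ and $h_0/\Lambda$ onto fixed disjoint closed sets, one of them compact. Their product is $\approx0$, by (3) with $g=1$ on the compact set and $g=0$ on the other.

Hence $QJ^\perp\approx0$ and $JQ_{e\Lambda}^\perp\approx0$. Splitting $J$ by the sign of $h_0$ also gives $E_+JE_-\approx0$. Therefore

$$J\approx Q+E_+JE_++E_-JE_-.$$

Let $R$ be the spectral projector of the right side above $1/2$. Rounding the eigenvalues in this way at most doubles the trace distance to $J$. So $R\approx J$, $R\ge Q$ and $[R,F]=0$.

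Since $[J,P]=0$, we have $P\approx RPR+R^\perp PR^\perp$. Rounding this operator gives $P'$. Finally, $R-Q\approx RS$ and $R-Q\approx SR$ for the shell $S=Q(\Lambda,e\Lambda)$. So (4) gives $R\Gamma'R\approx R\Gamma R\approx Q\Gamma Q$. ∎

Put $U=R^\perp$, so that $\Omega=\Omega_U\wedge\Omega_R$. The pairs of $\Omega_R$ across $P'$ are counted by Lemma 1. Weak pairs are negligible, because the integrand in (5) is $o(\sigma)$ as $\sigma\to0$, while $\|R\Gamma'R\|_1\le C(1+\ln\Lambda)$ by (4). Thus

$$\big(\|\Omega_R\|'_{(s)}\big)^2=\Lambda^{-\gamma(s)+o(1)}\qquad(\Lambda\to\infty).\tag{6}$$

### Perfect pairs

Let $\Pi_\Lambda$ project onto many-body states with no particle or hole of energy above $\Lambda$. Then $1-\Pi_\Lambda\le H/\Lambda$. Any $\psi$ in its range has the form $\Omega_U\wedge\phi$. So for $s>0$ and any $g>\gamma(s)$, Lemma 2 and (6) give

$$\|\psi\|_{(s)}\le C\,\frac{\|\Omega\|'_{(s)}}{\|\Omega_R\|'_{(s)}}\|\psi\|\le C\Lambda^{g/2}\|\Omega\|_{(s)}\|\psi\|.$$

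The final bound also holds for $\Lambda>3N$, since $\Pi_N=1$.

Now take any unit vector $\psi$ of mean energy $E$. Put $\Lambda=1+E$ and $\Pi^j=\Pi_{e^j\Lambda}$, and write

$$\psi=\Pi^0\psi+\sum_{j\ge0}(\Pi^{j+1}-\Pi^j)\psi.$$

The $j$th term of the sum has norm at most $e^{-j/2}$. If $g<1$, the triangle inequality gives a convergent series, and

$$\|\psi\|_{(s)}^2\le C(1+E)^g\|\Omega\|_{(s)}^2.\tag{7}$$

This is (2).

For an exact protocol of cost $E$, averaging (7) and using concavity gives

$$\|\Omega\|_{(s)}^2\le2^{-ms}\sum_ip_i\|\psi_i\|_{(s)}^2\le C\,2^{-ms}(1+E)^g\|\Omega\|_{(s)}^2.$$

So the exponent is at least $s/\gamma(s)=12/[c(2-s)]$ for every $s\in(0,1)$ with $\gamma(s)<1$. For $c\le12$, let $s\to1$. For $c>12$, let $s$ increase to $s_*=1-\sqrt{1-12/c}$, where $\gamma(s_*)=1$. These are the lower bounds in Result 1 for $\epsilon=0$.

### Fixed error

Consider a protocol of cost $E$, and put $\psi_i=\langle\Phi_m|\Psi_i\rangle$. Then $\sum p_i\|\psi_i\|^2\ge1-\epsilon$. Also $\sum p_iE_i\le E$, where $E_i=\langle\psi_i|H|\psi_i\rangle$. Take $\Lambda$ to be a large constant times $1+E$. By Appendix C we may assume $E$ stays bounded as $N\to\infty$, so Lemma 3 applies. Write $\Pi_\Lambda\psi_i=\Omega_U\wedge\phi_i$.

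Fix a small $s>0$ and put $p=2/(1+s)$. In each pair of $\Omega_U$, replace the amplitudes $(\alpha,\beta)$ by $(\alpha^{p-1},\beta^{p-1})/(\alpha^p+\beta^p)$. The resulting vector $\tilde\Omega_U$ satisfies

$$\langle\Omega_U|\tilde\Omega_U\rangle=1,\qquad\|\tilde\Omega_U\|'_{(s)}=1/\|\Omega_U\|'_{(-s)}.$$

Set $\Theta_i=\tilde\Omega_U\wedge\phi_i$. Apply Hölder's inequality to $\Theta_i\otimes\Phi_m$ and $\Psi_i$, and then use Lemma 2, (1) and (6). This gives

$$\sum_ip_i|\langle\Theta_i|\psi_i\rangle|\le C\,2^{-ms/2}\|\Omega_R\|'_{(-s)}=2^{-ms/2}\Lambda^{cs(2+s)/24+o(1)}.\tag{8}$$

We now bound the left side from below. The replacement sends each filled pair mode $v_k$ to $v_k+z_ku_k$, where $u_k=\Gamma'v_k/\sigma_k$ is empty. We have $z_k=O(\sigma_k^{p-1})$, and $z_k\to0$ uniformly as $s\to0$. Hence $z_k^2\le\zeta\sigma_k$, where $\zeta\to0$ as $s\to0$.

Let $Z=\sum z_k|u_k\rangle\langle v_k|$ and $Q^j=Q(\Lambda,e^j\Lambda)$. Then $\Theta_i=e^{\hat Z}\Pi_\Lambda\psi_i$, where $\hat Z$ creates particle–hole pairs with amplitudes $Z$. Applying $\Pi^j$ replaces $Z$ by $Q^jZQ^j$. So $\Pi^0\Theta_i=\Pi^0\psi_i$, and by (4),

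$$\|\Pi^j\Theta_i\|^2\le\det\big(1+|Q^jZQ^j|^2\big)\le e^{\|ZQ^j\|_2^2}\le e^{\zeta\|\Gamma'Q^j\|_1}\le e^{C\zeta j}.$$

For small $s$ this is at most $e^{j/2}$. Decomposing $\psi_i$ with the projectors $\Pi^j$ as before gives

$$|\langle\Theta_i|\psi_i\rangle|\ge\|\psi_i\|^2-E_i/\Lambda-C\sqrt{E_i/\Lambda}.$$

By our choice of $\Lambda$, the left side of (8) is at least $(1-\epsilon)/2$. So the exponent is at least $12/[c(2+s)]$, which tends to $6/c$ as $s\to0$.

## Appendix C: Protocols in one dimension

For a product of pairs with min-entropies $x_j$, define

$$G(t)=\sum_j\min\{x_j,t\},\qquad0<t\le\ln2.$$

We write $G(t)=\operatorname{tr}g_t(Y)$, where $g_t(\nu)=\min\{-\ln\nu,-\ln(1-\nu),t\}$. This function is 2-Lipschitz on $[0,1]$. The next lemma iterates the two-pair transfer of Morikoshi and Koashi [14].

**Lemma 4.** *If $G'(t)\le G(t)$ for all $t$, then the pairs $x$ can be converted with certainty into the pairs $x'$.*

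*Proof.* Pad the lists with zeros to equal length. Any entry can be lowered by LOCC. Lower $x_j$ to $y_j=\min\{x_j,t_*\}$, with $t_*$ chosen so that $\sum y_j=\sum x'_j$. The hypothesis still holds for $y$, and it now says that $y\prec x'$. So $x'$ is reached from $y$ by finitely many steps that spread two entries apart at fixed sum [10].

Two pairs with larger probabilities $p\ge q$ have partial Schmidt sums $pq$, $p$ and $p+q-pq$. Spreading fixes $pq$ and increases both $p$ and $p+q$. Nielsen's theorem therefore allows each step. ∎

The main task is to find a low energy state in which to leave the field.

**Lemma 5.** *Fix $X>0$ and $0<\eta<1$, and put $I(t)=(c/\pi^2)\int_0^X\min\{x(\xi),t\}\,d\xi$. For all sufficiently large $\delta$ and all $N\ge e^\delta$, there is a Slater determinant $\psi$ of energy at most $C\delta e^\delta$ with*

$$G_\Omega(t)-G_\psi(t)\ge(1-\eta)\,\delta I(t)\qquad\text{for all }t.$$

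*Proof.* We obtain $\psi$ by removing a subspace $V$ from the Fermi sea.

*Choice of $V$.* Put $\Lambda=e^\delta$, $Q=Q_\Lambda$ and $b=\sigma(X)^2$. Let $q=(1+|h|/\Lambda)^{-1}$ on the filled space. Summing (4) over shells gives $\Gamma q\approx\Gamma Q$, so $Dq\approx|Q\Gamma Q|^2$. By Lemma 1, $Dq$ has $c\xi\delta/\pi^2+o(\delta)$ singular values above $\sigma(\xi)^2$.

Let $V_0$ be the spectral subspace of $Dq^2D$ above $b^2$. Each $v\in V_0$ equals $Dqy$, where $y$ depends linearly on $v$ and $\|y\|\le\|v\|/b$. Since $[Y,h]=F[P,h]F$ has bounded rank, so do $[Y,q]$, $[D,q]$ and $[Y,Dq^2D]$. Let $V\subset V_0$ be the subspace on which $[D,q]y=0$. It has bounded codimension in $V_0$, so

$$M=\dim V=cX\delta/\pi^2+o(\delta).$$

For $v\in V$ we have $v=qDy$, so $\|hv\|\le\Lambda\|v\|/b$. Emptying $V$ therefore costs at most $M\Lambda/b$. The pairs of $\psi$ are given by $Y_1$, the compression of $Y$ to $V^\perp$ within the filled space. Let $Y_0$ be its compression to $V$.

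*Values of $t$ away from zero.* In an eigenbasis of $Dq^2D$ with eigenvalues $d_i$, the commutator bound says that $\sum|Y_{ij}|^2(d_i-d_j)^2\le C$. So for every $r>0$,

$$\|V_0YV_0^\perp\|_2^2\le\#\{i:b^2<d_i\le b^2+r\}+C/r^2.$$

The limiting eigenvalue count is continuous, so the left side is $o(\delta)$. The rank is $O(\delta)$, so the trace norm is also $o(\delta)$. Hence $\|Y-Y_0\oplus Y_1\|_1=o(\delta)$. This has two consequences. First, uniformly in $t$,

$$G_\Omega(t)-G_\psi(t)=\operatorname{tr}g_t(Y_0)+o(\delta).$$

Second, $[Y_0(1-Y_0)]^2$ is within $o(\delta)$ of $VD^2V$ in trace norm, and $VD^2V\ge VDq^2DV$. So for each $\xi\le X$, the operator $Y_0$ has at least $c\xi\delta/\pi^2-o(\delta)$ pairs with label at most $\xi$. Integrating this count gives $\operatorname{tr}g_t(Y_0)\ge\delta I(t)-o(\delta)$, uniformly in $t$. This proves the claim for $t\ge t_0$, for any fixed $t_0>0$.

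*Small $t$.* Let $E$ project onto $Y<t$. Since $ED\le t$, we have $\|Ev\|\le t\|v\|/b$ on $V$, and so $\operatorname{tr}EV\le Mt^2/b^2$. Using $V^\perp EV^\perp$ as a trial operator gives

$$\operatorname{tr}(t-Y_1)_+\ge\operatorname{tr}[(t-Y)V^\perp EV^\perp]\ge\operatorname{tr}(t-Y)_+-3Mt^2/b^2.$$

Let $n(r)$ be the number of eigenvalues of $Y$ below $r$, minus the number for $Y_1$. Interlacing gives $n\ge0$, and we have just shown that $\int_0^tn(r)\,dr\le3Mt^2/b^2$.

Now $g_t(\nu)=t-\varphi(\nu)-\varphi(1-\nu)$, where $\varphi(\nu)=(t+\ln(1-\nu))_+$. This function is supported in $[0,t]$ and has slope between $-2$ and $0$. Hence $\operatorname{tr}\varphi(Y)-\operatorname{tr}\varphi(Y_1)\le6Mt^2/b^2$. The same argument applies to $1-Y$, so

$$G_\Omega(t)-G_\psi(t)\ge Mt\,(1-12t/b^2).$$

Since $I(t)\le cXt/\pi^2$, this proves the claim for $t\le t_0=\eta b^2/24$. ∎

### Drawing entanglement in layers

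Choose a small $\alpha$ that divides $X$. A *layer* $\chi$ is a product of pairs with labels $2\alpha,3\alpha,\dots,X$. Put $\ell=\pi^2/[(1-\eta)c\alpha]$.

Alice and Bob first move the whole field state into their ancillas. To draw a layer, they take one pair from each window $((i-1)\alpha,i\alpha]$ with $2\le i\le X/\alpha$, and weaken it to label $i\alpha$. By Lemma 1, each window holds $(c\alpha/\pi^2+o(1))\ln N$ pairs. So they can draw $\lfloor\ln N/\ell\rfloor$ layers, and the number of spare pairs in each window still diverges with $N$.

Drawing $j$ layers lowers $G(t)$ by at most

$$\frac j\alpha\int_0^X\min\{x(\xi),t\}\,d\xi=(1-\eta)\,j\ell\,I(t).$$

By Lemmas 4 and 5, they may stop after any sufficiently large $j\le\ln N/\ell$ and convert the remaining pairs into a field state of energy at most

$$Cje^{j\ell}.\tag{9}$$

As $\alpha,\eta\to0$ and $X\to\infty$, the Riemann sums converge:

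$$-\ell^{-1}\ln\|\chi\|_{(s)}^2\to\gamma(s),\qquad S(\chi)/\ell\to c/6.$$

Three protocols now give the upper bounds in Result 1.

*Fixed error.* Standard concentration [15] turns $(1+\eta)m\ln2/S(\chi)$ layers into $\Phi_m$, with error tending to zero as $m\to\infty$. By (9), the exponent can be made arbitrarily close to $6/c$.

*Perfect pairs, $c\le12$.* By Nielsen's theorem, $j$ layers give $\Phi_m$ with certainty once $jS_\infty(\chi)\ge m\ln2$. Since $\gamma(1)=c/12$, the exponent can be made arbitrarily close to $12/c$.

*Perfect pairs, $c>12$.* Fix $s\in(s_*,1)$, so that $\gamma(s)>1$. Choose $\chi$ with $\|\chi\|_{(s)}^2<e^{-\ell}$. Alice and Bob draw blocks of $k$ layers and measure the type of each block in the Schmidt basis, as in [15]. A type $\tau$ leaves a maximally entangled state of rank $r_\tau$. It occurs with probability $r_\tau\lambda_\tau$, where $\lambda_\tau$ is the probability of one string of that type. With $n=1/(1-s)$,

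$$\mathbb E[r^{-s}]=\sum_\tau(r_\tau\lambda_\tau^n)^{1/n}\le\operatorname{poly}(k)\,\|\chi\|_{(s)}^{2k}\le e^{-(1+\beta)k\ell}$$

for some $\beta>0$ and a large fixed $k$.

They keep these states, and stop when the product of the ranks reaches $2^m$. Nielsen's theorem then gives $\Phi_m$ exactly. By Markov's inequality, the chance of not stopping within $i$ blocks is at most $2^{ms}e^{-(1+\beta)ik\ell}$. Together with (9), this bounds the mean cost by $C2^{ms}$.

The layers run out with probability at most $C2^{ms}N^{-1-\beta}$. In that case they make $\Phi_m$ from the spare pairs, and put each half of the field in its own ground state. This costs at most twice the norm of the coupling [1], which is $O(N)$. So this case contributes nothing as $N\to\infty$. Letting $s$ decrease to $s_*$ completes the proof of Result 1.

## Appendix D: Lower bound in higher dimensions

Diagonalising $h^{(d-1)}$ is a local change of basis. It splits the field into $fN^{d-1}$ chains

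$$h_\mu=h^{(1)}+\mu(-1)^{x_1},\qquad h_\mu^2=(h^{(1)})^2+\mu^2.$$

The masses come in opposite pairs. Their size is comparable to $|k|$, where $k\in(\mathbb Z+\frac12)^{d-1}$ is the transverse momentum label measured from the nearest zero of the dispersion. Hence $\sum|\mu|^{-1}$ is of order $w$. Equations (3) and (4) hold in each chain, uniformly in $\mu$.

We compare entropy with modular energy using relative entropy, as in [16]. Let $\varrho=e^{-\beta H}/\mathcal Z$. Since $\ln\mathcal Z=\operatorname{tr}\ln(1+e^{-\beta|h|})$, we can fix $\beta\ge1$ so that $\ln\mathcal Z\le\frac12\ln2$ for all $N$. Put $\mathcal K=-\ln\varrho_A$.

Let $\psi$ be a pure state of mean energy $E$. Monotonicity of relative entropy gives $S(\psi)\ge\langle\mathcal K\rangle_\psi-\beta E-\ln\mathcal Z$. Positivity gives $S(\Omega)\le\langle\mathcal K\rangle_\Omega$. Thus

$$S(\Omega)-S(\psi)\le\beta E+\tfrac12\ln2+\langle\mathcal K\rangle_\Omega-\langle\mathcal K\rangle_\psi.\tag{10}$$

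Let $\tau=(1+e^{\beta h})^{-1}$, and let $\tau_A=P\tau P$ on Alice's modes. Up to a constant, $\mathcal K$ is the second quantisation of $k=\ln(\tau_A^{-1}-1)$, extended by zero on Bob's modes. We bound its normal-ordered parts separately, using $F\le2\tau$ and $F^\perp\le2(1-\tau)$.

Writing $k_-$ for the negative part of $k$, we have

$$\|k_-^{1/2}F^\perp k_-^{1/2}\|\le2\sup_{y>0}\frac{y}{1+e^y}\le1.$$

So $F^\perp kF^\perp\ge-1$, and similarly $FkF\le1$. The mean number of particles and holes is at most $E$. So the terms that conserve their number add at most $E$ to (10).

By Cauchy–Schwarz, the pair creation and annihilation terms add at most

$$2\sqrt E\,\big\||h|^{-1/2}F^\perp kF\big\|_2.$$

To bound this norm, fix a chain and a shell $S$. For each integer $i$, let $E_i$ project onto Alice's modes with $i\le k<i+1$, and put $X_i=SF^\perp E_i$. The bounds on $F$ and $F^\perp$ give

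$$\|X_i\|^2\le C\min\{1,e^i\},\qquad\|E_iF\|^2\le C\min\{1,e^{-i}\}.$$

By (4), we also have

$$\|SF^\perp P\tau_A^{1/2}\|_1=\|SF^\perp P\tau^{1/2}\|_1\le\|S\Gamma\|_1+\|\tau^{1/2}-F\|_1\le C.$$

Hence $\|X_i\|_1\le C\max\{1,e^{i/2}\}$. Using $\|X_i\|_2^2\le\|X_i\|\|X_i\|_1$, we get

$$\|SF^\perp kF\|_2\le\sum_i(|i|+1)\|X_i\|_2\|E_iF\|\le C\sum_i(|i|+1)e^{-|i|/4}\le C.$$

All energies in the chain are at least $|\mu|$. Summing over shells and then over chains gives $\||h|^{-1/2}F^\perp kF\|_2^2\le Cw$.

By (1), an exact protocol lowers the mean entanglement entropy of the field by at least $m\ln2$. Averaging (10) over its outcomes gives

$$\tfrac12m\ln2\le(\beta+1)E+C\sqrt{wE},$$

where $E$ is now its cost. For $w\ge m$, this implies $E\ge C_1m^2/w$.

## Appendix E: A protocol in higher dimensions

### A small rotation in one chain

**Lemma 6.** *There is a constant $K$ such that each chain with $1\le|\mu|\le N/K^2$ has an empty unit mode $u$ with the following property. The filled vector $v=(2Y-1)\Gamma^\dagger u$ satisfies $\|v\|\ge1/10$ and $\|h_\mu v\|\le\|h_\mu u\|\le C|\mu|$.*

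*Proof.* Let $Q$ project onto $K|\mu|<|h^{(1)}|\le K^2|\mu|$. This is also a band of $|h_\mu|$. On it, the massive and massless Fermi projectors differ by $O(1/K)$ in operator norm. By Lemma 1, $Q\Gamma Q$ therefore has of order $\ln K$ singular values in $[0.2,0.4]$.

We have $\|v\|^2=\langle u|\Gamma\Gamma^\dagger(1-4\Gamma\Gamma^\dagger)|u\rangle$. Also $[\Gamma,Q]\approx0$ uniformly in $K$, and $\sigma^2(1-4\sigma^2)>0.03$ on $[0.2,0.4]$. So for large fixed $K$, the band contains a nine-dimensional space of empty modes on which $\|v\|\ge\|u\|/10$.

Choose a unit vector $u$ in this space with $[h_\mu,P]u=0$ and $[h_\mu,P]\Gamma^\dagger u=0$. These are at most eight linear conditions. They give $h_\mu v=(2Y-1)\Gamma^\dagger h_\mu u$, which proves the claim. ∎

For small $\theta>0$, let $\psi_\theta$ be the Slater determinant whose filled space is $(1+Z)F$, where $Z=\theta|u\rangle\langle v|$. This rotates one filled mode towards $u$ by the angle $\arctan(\theta\|v\|)$. So its energy is at most $C|\mu|\theta^2$.

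Put $y=\Gamma^\dagger u$, and note that $y=D^{1/2}\hat y$ with $\|\hat y\|\le1$. The isometry $(1+Z)(1+Z^\dagger Z)^{-1/2}$ maps the old filled space to the new one. It shows that the new pairs are the eigenvalues of

$$Y_\theta=Y+\theta\big(|v\rangle\langle y|+|y\rangle\langle v|\big)+\theta^2D^{1/2}X_2D^{1/2},\qquad\|X_2\|_1\le C.$$

The remainder has this form because it is built from outer products of $v$, $y$ and $Yv$.

In an eigenbasis of $Y$, let $\tilde Y$ be diagonal with entries

$$\tilde\nu_j=\nu_j+2\theta(2\nu_j-1)|y_j|^2.$$

Each entry has moved away from $1/2$, and

$$\sum_j|\tilde\nu_j-\nu_j|\,|1-2\nu_j|=2\theta\|v\|^2\ge\theta/50,\qquad\sum_j|\tilde\nu_j-\nu_j|\le\theta/2.\tag{11}$$

**Lemma 7.** *For small $\theta$ and all $t$, $\operatorname{tr}g_t(Y_\theta)\le\operatorname{tr}g_t(\tilde Y)+Ct\theta^2$.*

*Proof.* Put $\tilde D=\tilde Y(1-\tilde Y)$, so that $D/2\le\tilde D\le D$. Then $W=Y_\theta-\tilde Y$ equals $\tilde D^{1/2}X\tilde D^{1/2}$, with $\|X\|_2\le C\theta$ and $\sum_j|X_{jj}|\le C\theta^2$. Define

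$$\varphi(\nu)=16t^3\Big[\frac1{\nu+t}+\frac1{1-\nu+t}\Big].$$

Wherever $g_t$ is not constant, $g_t''\le4\le\varphi''$. The kinks of $g_t$ are concave, so $g_t-\varphi$ is concave on $[0,1]$. Its trace at $Y_\theta$ is therefore bounded above by its linearisation at $\tilde Y$.

It remains to bound the error in linearising $\operatorname{tr}\varphi$. With $R=(\tilde Y+t)^{-1}$, the resolvent identity shows that the first term of $\varphi$ contributes

$$16t^3\operatorname{tr}\big[RW(Y_\theta+t)^{-1}WR\big]\le16t^2\|WR\|_2^2\le t\|X\|_2^2.$$

Here we used $\|\tilde D\|\le1/4$ and $\|\tilde D^{1/2}R\|^2\le1/(4t)$. The second term is bounded in the same way.

Finally, $|g_t'(\nu)|\,\nu(1-\nu)\le t$, with either one-sided derivative at a kink. So the linear term $\sum_jg_t'(\tilde\nu_j)W_{jj}$ is at most $Ct\theta^2$. ∎

### Collecting perfect pairs

Select the chains with $\sqrt N\le\mu\le N/K^2$. Their sum $w'=\sum1/\mu$ is still of order $w$. Choose

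$$\theta_\mu=\frac{100(m+2)}{\mu w'}.$$

The target state is $\psi_{\theta_\mu}$ in each selected chain and the vacuum in the others. Its energy is at most $C\sum\mu\theta_\mu^2\le Cm^2/w$. Also, $\sum\theta_\mu^2\le Cm^2/\sqrt N$.

An EPR pair has $G(t)=t$. So for large $N$, Lemmas 4 and 7 convert the pairs $\tilde\nu_j$ of all the selected chains, together with one EPR pair, exactly into the target. It remains to turn the pairs $\nu_j$ into the pairs $\tilde\nu_j$ and $m+1$ EPR pairs.

Relabel each pair so that $\tilde\nu_j\le\nu_j\le1/2$. Let $\tilde z$ be a string of independent bits with means $\tilde\nu_j$. Obtain $z$ from it by changing each zero to a one independently, with probability

$$\vartheta_j=\frac{\nu_j-\tilde\nu_j}{1-\tilde\nu_j}.$$

The distributions $\tilde\lambda$ and $\lambda$ of $\tilde z$ and $z$ are the two Schmidt distributions. The transition matrix has row sums

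$$\sum_{\tilde z}\Pr(z|\tilde z)=\prod_{z_j=1}(1+\vartheta_j)\prod_{z_j=0}(1-\vartheta_j)\le\exp\Big[-\sum_j\vartheta_j(1-2z_j)\Big].$$

By (11), the sum in the exponent has mean at least $2(m+2)$, and $\sum\vartheta_j^2\le\sum\theta_\mu^2$. Call $z$ *good* if its row sum is at most $2^{-m-2}$. Hoeffding's inequality shows that $z$ is good except with probability $\pi_0\le e^{-\sqrt N/C}$.

Call $\tilde z$ good if it leads to a good $z$ with probability at least $1/2$. By Markov's inequality, both strings are good with probability $p_0\ge1-3\pi_0$. Let $\lambda'$ and $\tilde\lambda'$ be their distributions conditioned on this event.

The conditioned transition matrix has row sums at most $2^{-m-1}$. Repeating each of its columns $2^{m+1}$ times gives a doubly substochastic matrix. This matrix maps $\tilde\lambda'\otimes\lambda(\Phi_{m+1})$ to $\lambda'$. Both vectors are normalised, so

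$$\lambda'\prec\tilde\lambda'\otimes\lambda(\Phi_{m+1}).$$

Since $p_0\lambda'\le\lambda$ entrywise, a filter on Alice's side produces $\lambda'$ with probability $p_0$. Nielsen's theorem then gives $m+1$ perfect EPR pairs and a state with Schmidt distribution $\tilde\lambda'$. Since $p_0\tilde\lambda'\le\tilde\lambda$, this state is within $O(\sqrt{\pi_0})$ in trace distance of the pairs $\tilde\nu_j$.

Alice and Bob keep $m$ of the EPR pairs. They use the last one in the conversion to the target, which leaves the field within $O(\sqrt{\pi_0})$ of that state.

If the filter fails, they use the untouched chains of negative mass. By Lemma 6, a diverging number of these have $\|\Gamma\|\ge1/10$. So their min-entropy exceeds $m\ln2$ for large $N$, and they yield $\Phi_m$ with certainty.

The output is therefore exactly $\Phi_m$ in every case. Since $\|H\|\le CN^{d+1}$, the cost is at most

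$$C\frac{m^2}w+CN^{d+1}\sqrt{\pi_0}\le C_2\frac{m^2}w$$

for large $N$. This completes the proof of Result 2.
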